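# Recovering the fragmentation kernel from finite-time snapshots: identifiability and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fragmentation equation with rate $\alpha x^\gamma$ and self-similar kernel $\kappa$. Doumic, Escobedo and Tournus recovered $\kappa$ approximately from short-time data. For nearly monodisperse initial data and noise of size $\varepsilon$, their error is $O(\varepsilon^{1/2})$ in the bounded Lipschitz norm. We show that the optimal error is of order $\varepsilon$ if $\gamma\ge1$ and $\varepsilon^{1/(2-\gamma)}$ if $0<\gamma<1$, and we prove sharp stability estimates at every observation time. We also show that, for any nonzero initial measure with bounded support, two snapshots at arbitrary times determine $(\alpha,\kappa)$ exactly. Three snapshots determine $(\alpha,\gamma,\kappa)$, and in general two do not.

## 1. Introduction

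### 1.1 Setting

Let $*$ denote multiplicative convolution, so that $\delta_x*\delta_y=\delta_{xy}$. The fragmentation equation is
$$\partial_t\mu_t=\alpha\,(\kappa-\delta_1)*(x^\gamma\mu_t),\qquad \alpha,\gamma>0. \tag{1}$$
As in [DET24], $\kappa$ belongs to the set $\mathcal K$ of finite nonnegative measures on $(0,1)$ with $\int z\,d\kappa=1$. Put $K(p)=\int z^p\,d\kappa$. Then $K(0)$ is the mean number of fragments, $K(1)=1$, and $K(p)\downarrow0$ as $p\to\infty$.

For $N>1$ let $\mathcal K_N=\{\kappa\in\mathcal K:K(0)\le N\}$. For $1/N<b<1$ let $\mathcal K_{N,b}$ consist of the kernels in $\mathcal K_N$ carried by $(0,b]$.

An initial datum is *admissible* if it is a nonzero finite nonnegative measure on $(0,\infty)$ with bounded support. On measures carried by a bounded interval $(0,\bar L]$, the right side of (1) is a bounded operator for the total variation (TV) norm. The solution is given by its exponential; this is the power series solution of [DET24].

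We use the norms
$$\|\nu\|_{BL}=\sup\Big\{\int\varphi\,d\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\},$$
$$\|\nu\|_{W}=\sup\Big\{\int\varphi\,d\nu:\ \varphi(0)=0,\ \operatorname{Lip}\varphi\le1\Big\}=\int_0^\infty|\nu((x,\infty))|\,dx .$$
For measures on $(0,1]$,
$$\max\big(\|\nu\|_W,|\nu((0,1])|\big)\le\|\nu\|_{BL}\le\|\nu\|_W+|\nu((0,1])| . \tag{2}$$

### 1.2 Previous results

To my knowledge, the best finite-time results are those of Doumic, Escobedo and Tournus [DET24]; see also the survey [D23]. They assume that $\alpha$ and $\gamma$ are known. Theorem numbers refer to the arXiv version.

* **Theorem 5 of [DET24].** If $\mu_0=\delta_1$, then $\kappa^{est}=(\mu_t-e^{-\alpha t}\delta_1)/(\alpha t)$ satisfies $\|\kappa^{est}-\kappa\|_{TV}\le Ct$.
* **Theorem 6 of [DET24].** Suppose $\|\mu_0-\delta_1\|_{BL}\le q$, and that $\mu_0,\mu_t$ are measured with BL errors $\varepsilon_0,\varepsilon$. Suppose also that $\gamma\ge1$ or that $\mu_0$ is supported away from $0$. Then the corresponding estimator has BL error at most $C_1t+(\varepsilon_0+\varepsilon+C_2q)/(\alpha t)$. The best choice of $t$ gives $O(\sqrt{\varepsilon_0+\varepsilon+q})$.
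* **Theorems 7 and 8 of [DET24].** For absolutely continuous kernel densities and a class of $C^3$ initial densities, the Mellin transform of $\kappa$ is recovered from exact data with error $O(t)$. Under further assumptions, so is $\kappa$.

The same authors showed in [DET18] that the self-similar profile at $t=\infty$ determines $(\alpha,\gamma,\kappa)$ for a wide class of kernels. For $\gamma=0$, the solution is a convolution exponential and the problem is known as decompounding [BG03]. For $\gamma>0$, multiplication by $x^\gamma$ does not commute with convolution, so one cannot simply take a convolution logarithm.

### 1.3 New results

Primes always refer to a second kernel $\kappa'$ and the associated objects. The first two theorems need neither regularity nor a short observation time.

**Theorem 1 (identifiability).** *Let $\mu_0$ be admissible and $\kappa\in\mathcal K$.*

*(a) If $\gamma$ is known, then for any given $t>0$ the pair $(\mu_0,\mu_t)$ determines $\alpha$ and $\kappa$. The moments $K(p)$ of all large orders are limits of an explicit, geometrically convergent iteration.*

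*(b) For any given $0<t_1<t_2$, the triple $(\mu_0,\mu_{t_1},\mu_{t_2})$ determines $(\alpha,\gamma,\kappa)$.*

*(c) Two snapshots need not determine $\gamma$. If $0<\alpha t\le1/20$, then for every $\gamma\ge1$ some kernel in $\mathcal K$ takes $\mu_0=\delta_1$ to $\mu_t=e^{-\alpha t}\delta_1+2(1-e^{-\alpha t})\mathbf 1_{(0,1)}dx$.*

**Theorem 2 (stability for arbitrary data).** *Fix $\alpha,\gamma,t>0$, $\theta>1$, $\kappa\in\mathcal K$, and an admissible $\mu_0$ on $(0,\bar L]$. There is $C$ such that, for every $\kappa'\in\mathcal K$ and every admissible $\mu_0'$ on $(0,\bar L]$,*
$$|K(p)-K'(p)|\le C\theta^p\varepsilon\quad(p\ge1),\qquad \varepsilon:=\|\mu_0-\mu_0'\|_{BL}+\|\mu_t-\mu_t'\|_{BL}.$$
*If $\kappa,\kappa'\in\mathcal K_N$, then also $\|\kappa-\kappa'\|_W\le C_N/\log(2+1/\varepsilon)$.*

For monodisperse data we find the exact order of stability. Put
$$\gamma_*=\min(\gamma,1),\qquad \omega_\tau(\varepsilon)=\frac\varepsilon\tau+\tau\Big(\frac\varepsilon\tau\Big)^{\gamma_*}.$$

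**Theorem 3 (stability at every time).** *Given $\gamma,T>0$, there is $\eta>0$ with the following property. Let $0<\tau=\alpha t\le T$ and $\kappa\in\mathcal K$, and choose $P\ge1$ with $\tau K(P)\le\eta$. Let $\mu,\mu'$ denote solutions starting from $\delta_1$.*

*(a) For every $\kappa'\in\mathcal K$,*
$$\|\kappa-\kappa'\|_W\le \frac{C(\gamma,T,P)}{\tau}\,\|\mu_t-\mu'_t\|_W .$$

*(b) If $\kappa,\kappa'\in\mathcal K_N$, then*
$$\|\kappa-\kappa'\|_{BL}\le C(\gamma,T,P,N)\,\omega_\tau\big(\|\mu_t-\mu'_t\|_{BL}\big).$$

*(c) Let $\kappa\in\mathcal C\subset\mathcal K_N$. Let $\mu^q$ solve (1) with an admissible datum on $(0,\bar L]$ satisfying $\|\mu_0^q-\delta_1\|_{BL}\le q$. Suppose we observe a measure $Y$ with $\|Y-\mu_t^q\|_{BL}\le\varepsilon$. Let $\hat\kappa\in\mathcal C$ minimise $\|Y-\mu'_t\|_{BL}$ over $\kappa'\in\mathcal C$, up to an error $\varepsilon+q$. Then*
$$\|\hat\kappa-\kappa\|_{BL}\le C(\gamma,T,P,N,\bar L)\,\omega_\tau(\varepsilon+q).$$
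*If $K(0)$ is constant on $\mathcal C$, as for binary fragmentation, the bound improves to $C(\varepsilon+q)/\tau$ for every $\gamma>0$.*

A suitable $P$ always exists, since $K(P)\to0$. If $\tau\le\eta$, then $P=1$ works for all kernels. On $\mathcal K_{N,b}$, a single $P$ works for all $\tau\le T$, since $K(P)\le b^{P-1}$.

For $\mu_0=\delta_1$, define the minimax error
$$\mathcal R(\mathcal C,\tau,\varepsilon)=\inf_{\hat\kappa(\cdot)}\ \sup\big\{\|\hat\kappa(Y)-\kappa\|_{BL}:\ \kappa\in\mathcal C,\ \|Y-\mu_{\tau/\alpha}\|_{BL}\le\varepsilon\big\}.$$

**Theorem 4 (optimal rates).** *With constants depending only on $\gamma,T,N,b$,*
$$\mathcal R(\mathcal K_{N,b},\tau,\varepsilon)\asymp\min\big(1,\omega_\tau(\varepsilon)\big)\qquad(0<\tau\le T,\ \varepsilon>0),$$
$$\inf_{0<\tau\le T}\mathcal R(\mathcal K_N,\tau,\varepsilon)\asymp\varepsilon^{1/(2-\gamma_*)}\qquad(0<\varepsilon\le1).$$

Thus, in the kernel class, norm and noise model of [DET24, Theorem 6], the error $\sqrt{\varepsilon_0+\varepsilon+q}$ improves to $(\varepsilon+q)^{1/(2-\gamma_*)}$. The new exponent exceeds $1/2$ for every $\gamma>0$ and is optimal. The support condition for $\gamma<1$ is also removed. In addition, Proposition 6 improves the TV error $O(t)$ of [DET24, Theorem 5] to $O(t^j)$ for every $j$.

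Theorems 2–4 assume that the rate is known, as does [DET24]. I do not claim stability for the recovery of $\alpha$ and $\gamma$, or optimality of the logarithmic bound in Theorem 2.

**Sources of the methods.** The moment series (10) below is a form of [DET24, Lemma 1]; similar series occur for self-similar Markov processes [BY01]. Reading the rate from high moments is in the spirit of [DET18]. Comparing a difference equation with its constant-coefficient limit goes back to Poincaré and Perron. Weighted norms and higher-order corrections are familiar in decompounding [BG03, Du13]. The binomial estimate in Lemma 7 is the standard device behind the zero–two law [OS70].

## 2. Preliminaries

Let $L=\sup\operatorname{supp}\mu_0$. After rescaling size and time, we may assume $L=\alpha=1$. The observation time becomes $\tau=\alpha L^\gamma t$. Put
$$X\nu=x^\gamma\nu,\qquad A\nu=(\kappa-\delta_1)*X\nu,\qquad S_s=e^{sA},\qquad \Delta=\kappa-\kappa'.$$
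The mass $\int x\,d\mu_s$ is conserved. On measures on $(0,1]$, the operator $A+I=(I-X)+\kappa*X$ is positive. Since $S_s=e^{-s}e^{s(A+I)}$,
$$\mu_\tau\ge e^{-(\tau-s)}\mu_s\ge0\quad(0\le s\le\tau),\qquad e^\tau\mu_\tau\ge\mu_0+\tau(A+I)\mu_0. \tag{3}$$
If $\mu_0'=\mu_0$, differentiating $S'_{\tau-s}\mu_s$ gives
$$\mu_\tau-\mu'_\tau=\int_0^\tau S'_{\tau-s}(\Delta*X\mu_s)\,ds. \tag{4}$$

For $p\ge1$ and a measure $\nu$ on $(0,1]$, set
$$\bar\nu(x)=\nu((x,\infty)),\qquad |\nu|_p=\int x^p\,d|\nu|,\qquad \|\nu\|_p=\int_0^1x^{p-1}|\bar\nu(x)|\,dx .$$
Both norms are nonincreasing in $p$. Also $\|\nu\|_p\le|\nu|_p$ and $\|\nu\|_1=\|\nu\|_W$. The Radon measures on $(0,1]$ with $|\nu|_1<\infty$ form a commutative Banach algebra $\mathfrak A$ under $*$, with unit $\delta_1$.

For bounded $f\in C^1((0,1])$, Fubini's theorem gives
$$\overline{\nu*\chi}(x)=\int\bar\nu(x/z)\,d\chi(z),\qquad \overline{f\nu}(x)=f(x)\bar\nu(x)+\int_x^1\partial_yf(y)\,\bar\nu(y)\,dy .$$
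Taking absolute values and integrating against $x^{p-1}dx$, we get
$$\|\nu*\chi\|_p\le\|\nu\|_p|\chi|_p,\qquad \|f\nu\|_p\le\int_0^1x^{p-1}\big(|f|+x|\partial_xf|\big)|\bar\nu|\,dx. \tag{5}$$
With $a=1+\gamma$, it follows that $\|X\nu\|_p\le a\|\nu\|_{p+\gamma}$ and $\|A\nu\|_p\le2a\|\nu\|_{p+\gamma}$. Summing the exponential series gives, uniformly in $\kappa\in\mathcal K$ and $p\ge1$,
$$\|S_s\nu\|_p\le e^{2as}\|\nu\|_p,\qquad \|(S_s-I)\nu\|_p\le(e^{2as}-1)\|\nu\|_{p+\gamma}. \tag{6}$$
On $\mathcal K_N$, the TV operator norm of $A$ is at most $N+1$. Hence, for $\mu_0=\mu_0'=\delta_1$, $\kappa,\kappa'\in\mathcal K_N$ and $s\le T$, formula (4) yields
$$\|\mu_s-\mu'_s\|_W\le Cs\|\Delta\|_W,\qquad \|\mu_s-\mu'_s\|_{TV}\le Cs\|\Delta\|_{TV}. \tag{7}$$

We shall use the entire function
$$g_\tau(w)=\int_0^\tau e^{-(\tau-s)w-s}ds=\frac{e^{-\tau w}-e^{-\tau}}{1-w}=-\sum_{n\ge1}\frac{(-\tau)^n}{n!}\sum_{j=0}^{n-1}w^j. \tag{8}$$
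Its zeros are $1+2\pi ik/\tau$ with $k\in\mathbb Z\setminus\{0\}$. So it has no zeros in $|w|<r_\tau:=\sqrt{1+4\pi^2/\tau^2}$. The fact that $r_\tau>1$ for every $\tau$ is what removes the short-time restriction in Theorems 1 and 2.

## 3. Arbitrary initial data

### 3.1 Normalised moments

If $\nu$ is admissible and $\ell=\sup\operatorname{supp}\nu$, the probability measures proportional to $x^p\nu$ converge to $\delta_\ell$. The moments of $\nu$ are log-convex in $p$. Therefore, for $h>0$ and $p\to\infty$,
$$\frac{\int x^{p+h}d\nu}{\int x^pd\nu}\uparrow\ell^h,\qquad \Big(\int x^pd\nu\Big)^{1/p}\to\ell. \tag{9}$$

For $p\ge0$ define
$$m(p)=\int x^pd\mu_0,\qquad F_s(p)=\frac{\int x^pd\mu_s}{m(p)},\qquad \lambda(p)=(1-K(p))\frac{m(p+\gamma)}{m(p)},\qquad u=1-\lambda .$$
On $[1,\infty)$, the function $\lambda$ is nondecreasing, takes values in $[0,1)$, and tends to $1$.

Since $\int x^p\,d(A\nu)=(K(p)-1)\int x^{p+\gamma}d\nu$, we have
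$$\partial_sF_s(p)=-\lambda(p)F_s(p+\gamma),\qquad F_s(p)=\Phi_s[\lambda](p):=\sum_{n\ge0}\frac{(-s)^n}{n!}\prod_{j=0}^{n-1}\lambda(p+j\gamma). \tag{10}$$
By (3) and dominated convergence,
$$F_s\ge e^{-s},\qquad \tau u(p)\le e^\tau F_\tau(p)-1,\qquad \lim_{p\to\infty}F_\tau(p)=e^{-\tau}. \tag{11}$$

To compare values of $\Phi_s$ we use the telescoping identity
$$\prod_{j<n}x_j-\prod_{j<n}y_j=\sum_{j<n}c_j(x_j-y_j),\qquad c_j=\prod_{i<j}x_i\prod_{j<i<n}y_i. \tag{12}$$
If all $x_i,y_i$ lie in $[1-\zeta,1]\subset[0,1]$, then $|c_j-1|\le(n-1)\zeta$.

Fix $P\ge1$ and $1\le r<r_\tau$. Consider the Banach space of functions on $[P,\infty)$ with finite norm
$$[f]_r=\sup_{p\ge P}r^{-p/\gamma}|f(p)|.$$
The shift $\sigma f(p)=f(p+\gamma)$ has norm at most $r$. So $g_\tau(\sigma)$ is invertible, and its inverse is obtained by substituting $\sigma$ in the Taylor series $1/g_\tau(w)=\sum_j\iota_jw^j$. The inverse has norm at most $\beta_r:=\sum_j|\iota_j|r^j<\infty$, independently of $P$.

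**Lemma 5.** *If $0<\zeta\le1$ and $f_1,f_2:[P,\infty)\to[1-\zeta,1]$, then*
$$\big[\Phi_\tau[f_1]-\Phi_\tau[f_2]+g_\tau(\sigma)(f_1-f_2)\big]_r\le\zeta r\tau^2e^{r\tau}\,[f_1-f_2]_r .$$

*Proof.* Apply (12) to each term of $\Phi_\tau[f_1]-\Phi_\tau[f_2]$. By (8), replacing every $c_j$ by $1$ gives $-g_\tau(\sigma)(f_1-f_2)$. The error has norm at most $\sum_n\frac{\tau^n}{n!}n(n-1)\zeta r^{n-1}[f_1-f_2]_r$, which is the stated bound. ∎

### 3.2 Proof of Theorem 1(a)

The data give $L$, $m$ and $F_\tau$. By (11) they give $\tau=\alpha L^\gamma t$, and hence $\alpha$.

Take $r=1$, and choose $\zeta\in(0,1]$ with $\zeta\beta_1\tau^2e^\tau\le\frac12$. Using the data, choose $P\ge1$ with $e^\tau F_\tau(P)-1\le\tau\zeta$. By (11) and monotonicity, $\lambda$ maps $[P,\infty)$ into $[1-\zeta,1]$.

Let $\Pi$ be the pointwise projection onto this interval. Define
$$\lambda_0=1,\qquad\lambda_{k+1}=\Pi\Big(\lambda_k+g_\tau(\sigma)^{-1}\big(\Phi_\tau[\lambda_k]-F_\tau\big)\Big).$$
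This iteration uses only the data. The argument of $\Pi$ differs from $\lambda$ by
$$g_\tau(\sigma)^{-1}\big(\Phi_\tau[\lambda_k]-\Phi_\tau[\lambda]+g_\tau(\sigma)(\lambda_k-\lambda)\big).$$
Since $\Pi$ is 1-Lipschitz and fixes $\lambda$, Lemma 5 gives $\sup_{p\ge P}|\lambda_k-\lambda|\le2^{-k}$. Therefore
$$K(p)=1-\frac{m(p)}{m(p+\gamma)}\lim_{k\to\infty}\lambda_k(p),\qquad p\ge P .$$
The numbers $K(P+n)$, $n\ge0$, are the moments of $z^P\kappa$. They determine this measure by the Weierstrass theorem, and hence they determine $\kappa$ on $(0,1)$. ∎

### 3.3 Proof of Theorem 1(b)

By (11), the data determine $\tau_i=\alpha L^\gamma t_i$ and $E_i(p):=F_{\tau_i}(p)-e^{-\tau_i}$ without knowledge of $\gamma$. By part (a), it suffices to find $\gamma$.

The measure $\nu=(A+I)\mu_0$ is admissible, and $u(p)=\int x^pd\nu/m(p)$. Let $\ell=\sup\operatorname{supp}\nu\in(0,1]$. By (9), $u(p+h)/u(p)\to\ell^h$. This ratio is at most $1$ for $p\ge1$.

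Apply Lemma 5 with $P=p$, $r=1$, $\zeta=u(p)$, $f_1=\lambda$ and $f_2=1$. It gives $E_i(p)=(g_{\tau_i}(\sigma)u)(p)+O(u(p)^2)$. The Taylor coefficients of $g_{\tau_i}$ are absolutely summable, so
$$E_i(p)/u(p)\to g_{\tau_i}(\ell^\gamma)>0. \tag{13}$$
In particular, the data determine $\ell=\lim E_1(p+1)/E_1(p)$.

**Case $\ell<1$.** Put $y=1-\ell^\gamma>0$. Then
$$\lim_{p\to\infty}\frac{E_2(p)}{E_1(p)}=e^{\tau_1-\tau_2}\,\frac{e^{\tau_2y}-1}{e^{\tau_1y}-1}.$$
The right side is strictly increasing in $y$, because $\partial_y\log(e^{\tau y}-1)=\tau/(1-e^{-\tau y})$ is strictly increasing in $\tau$. So $y$ is determined, and with it $\gamma$.

**Case $\ell=1$.** Fix $\tau\in\{\tau_1,\tau_2\}$. For $p\ge1$ put
$$d_j(p)=\lambda(p+j\gamma)-\lambda(p)\in[0,u(p)],\qquad D=\sum_n\frac{\tau^n}{n!}\,n\sum_{j<n}d_j=O(u).$$
Apply (12) with $x_j=\lambda(p+j\gamma)$ and $y_j=\lambda(p)$. This gives
$$F_\tau-e^{-\tau\lambda}=\sum_n\frac{(-\tau)^n}{n!}\sum_{j<n}d_j+O(uD).$$
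In particular, the left side is $O(D)$. Since $e^{\tau\lambda}=e^\tau+O(u)$, as $p\to\infty$ we obtain
$$\log F_\tau+\tau\lambda=\log\big(1+e^{\tau\lambda}(F_\tau-e^{-\tau\lambda})\big)=e^\tau\sum_n\frac{(-\tau)^n}{n!}\sum_{j<n}d_j+O(uD).$$

Because $u\to0$, we have $\int_P^\infty d_j\,dp=\int_P^{P+j\gamma}u\,dp\le j\gamma u(P)$. Because $\ell=1$, this integral divided by $u(P)$ tends to $j\gamma$. The same bound gives $\int_P^\infty uD\,dp=O(u(P)^2)$. By dominated convergence,
$$\frac1{u(P)}\int_P^\infty(\log F_\tau+\tau\lambda)\,dp\ \longrightarrow\ \gamma e^\tau\sum_n\frac{(-\tau)^n}{n!}\frac{n(n-1)}2=\frac{\gamma\tau^2}2 .$$
Divide by $\tau$ and subtract the identities for $\tau_2$ and $\tau_1$. The unknown $\lambda$ cancels. By (13), $E_1\sim\tau_1e^{-\tau_1}u$, so
$$\gamma=\frac{2\tau_1e^{-\tau_1}}{\tau_2-\tau_1}\lim_{P\to\infty}\frac1{E_1(P)}\int_P^\infty\Big(\frac{\log F_{\tau_2}(p)}{\tau_2}-\frac{\log F_{\tau_1}(p)}{\tau_1}\Big)dp .$$
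The right side depends only on the data. ∎

### 3.4 Proof of Theorem 2

Constants in this proof may depend on the fixed objects, but not on $\kappa'$, $\mu_0'$ or $p$.

By (6), rescaled to $(0,\bar L]$, the solution operator for $\kappa'$ is bounded in $\|\cdot\|_W$, uniformly in $\kappa'$. On that interval, $\|\cdot\|_W\le\max(1,\bar L)\|\cdot\|_{BL}$. Replacing $\mu_0'$ by $\mu_0$ therefore changes $\mu'_t$ by at most $C\varepsilon$ in $\|\cdot\|_W$. So we may assume $\mu_0'=\mu_0$, $L=\alpha=1$, and $\|\mu_\tau-\mu'_\tau\|_W\le C\varepsilon$. We may also assume that $\varepsilon$ is small, since $|K(p)-K'(p)|\le1$ for $p\ge1$ and $\|\Delta\|_W\le2$.

Choose $r\in(1,r_\tau)$ with $r^{1/\gamma}\le\theta$. Since $m(p)^{1/p}\to1$,
$$|F_\tau(p)-F'_\tau(p)|\le Cp\,\varepsilon/m(p)\le C\varepsilon r^{p/\gamma},\qquad p\ge1. \tag{14}$$
Choose $\zeta\in(0,1]$ with $\zeta\beta_rr\tau^2e^{r\tau}\le\frac12$. Then choose $P\geq1$ with $e^\tau F_\tau(P)-1\le\tau\zeta/2$. For small $\varepsilon$, (11) and (14) show that both $\lambda$ and $\lambda'$ map $[P,\infty)$ into $[1-\zeta,1]$. Lemma 5 gives
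$$[\lambda-\lambda']_r\le\beta_r[F_\tau-F'_\tau]_r+\tfrac12[\lambda-\lambda']_r.$$
Hence, for $p\ge P$,
$$|\lambda(p)-\lambda'(p)|\le C\varepsilon r^{p/\gamma}. \tag{15}$$

We now extend (15) downwards. Suppose it holds on $[P_1,\infty)$, where $P_1\ge1$. By (10) and (12), $|F_s-F'_s|\le C\varepsilon r^{p/\gamma}$ there, for all $s\le\tau$. Put
$$H(p)=\int_0^\tau F_s(p+\gamma)\,ds\ge1-e^{-\tau}.$$
Integrating (10) gives $\lambda H=1-F_\tau$, so
$$(\lambda-\lambda')H=F'_\tau-F_\tau-\lambda'(H-H').$$
Together with (14), this proves (15) on $[\max(1,P_1-\gamma),\infty)$, with a larger constant. After finitely many steps, (15) holds on $[1,\infty)$. The ratio $m(p)/m(p+\gamma)$ is bounded there, so the first assertion follows.

For the second assertion, let $\varphi$ be 1-Lipschitz with $\varphi(0)=0$. Jackson's theorem gives a polynomial of degree at most $n$, vanishing at $0$, that is within $C/n$ of $\varphi$ on $[0,1]$. This polynomial is bounded on $[0,1]$ by an absolute constant. Expanding it in Chebyshev polynomials shows that the absolute values of its monomial coefficients sum to at most $C^n$. The first assertion now gives
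$$\|\Delta\|_W\le CN/n+C_0^{\,n}\varepsilon$$
for some $C_0>1$. Take $n=\lfloor\log(1/\varepsilon)/(2\log C_0)\rfloor$. ∎

## 4. Exact inversion at short times

Let $\mathcal E$ be the space of finite signed measures on $(0,1)$ with the TV norm. When $\gamma\ge1$, we may instead take $\mathcal E=L^\infty(0,1)$. Give $\mathbb R\delta_1\oplus\mathcal E$ the sum norm. In both cases,
$$\|k*X\nu\|_{\mathcal E}\le\|k\|_{\mathcal E}\|\nu\|\qquad(k\in\mathcal E,\ \nu\in\mathbb R\delta_1\oplus\mathcal E).$$
For $L^\infty$, this follows from $(k*Xf)(x)=\int_x^1k(x/y)y^{\gamma-1}f(y)\,dy$.

Thus $A_k=(k-\delta_1)*X$ satisfies $\|A_k\|\le1+\|k\|$ and $\|A_k-A_{l}\|\le\|k-l\|$. We have
$$e^{\tau A_k}\delta_1=e^{-\tau}\delta_1+\tau\big(k+V(k)\big),\qquad V(k)=\sum_{n\ge2}\frac{\tau^{n-1}}{n!}(A_k^n-A_0^n)\delta_1\in\mathcal E .$$
Here $V(0)=0$. On the ball of radius $M$, the map $V$ has Lipschitz constant at most
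$$\sum_{n\ge2}\frac{\tau^{n-1}}{n!}\,n(1+M)^{n-1}=e^{(1+M)\tau}-1. \tag{16}$$

**Proposition 6.** *Let $\kappa\in\mathcal K_N$ and $\mu_0=\delta_1$, and suppose $\vartheta:=e^{(2N+1)\tau}-1<1$. Put $k_0=0$ and $k_{j+1}=\kappa^{est}-V(k_j)$. Then $k_1=\kappa^{est}$, and $\|k_j-\kappa\|_{TV}\le N\vartheta^j$ for all $j$.*

*Proof.* We have $\kappa=\kappa^{est}-V(\kappa)$. Use induction and (16) with $M=2N$. ∎

**Proof of Theorem 1(c).** Take $\mathcal E=L^\infty(0,1)$ and $M=3$. For $\tau\le1/20$, the constant (16) is less than $1/4$. Let $y=2(1-e^{-\tau})/\tau\in[1,2]$. Then $k\mapsto y-V(k)$ is a contraction of the closed ball of radius $3$ into itself.

Its fixed point satisfies $k\ge1/4$ and produces the stated snapshot. That snapshot has first moment $1$, so
$$0=\Big(\int_0^1zk(z)\,dz-1\Big)\int_0^\tau\!\!\int x^{1+\gamma}d\mu_s\,ds .$$
The last factor is positive, since $k\ge0$ implies $\mu_s\ge e^{-s}\delta_1$. Hence $k(z)\,dz\in\mathcal K$. ∎

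## 5. Proof of Theorem 3

From now on $\mu_0=\mu_0'=\delta_1$, so $m=1$ and $u=K$. Put $\rho=\int_0^\tau X\mu_s\,ds$. Integrating (1) gives
$$\mu_\tau-\delta_1=(\kappa-\delta_1)*\rho. \tag{17}$$

The proof uses two approximations of the right side of (4). In a norm with a high weight $p$, it is close to $g_\tau(x^\gamma)\Delta$. In any of the norms $\|\cdot\|_p$, it equals $\Delta*\rho$ up to an error controlled by $\|\Delta\|_{p+\gamma}$. To pass from high weights to low ones, we must invert $\rho$.

### 5.1 A uniform convolution inverse

**Lemma 7.** *For all $\kappa\in\mathcal K$ and $0<\tau\le T$, the measure $\rho$ is invertible in $\mathfrak A$, and $|\rho^{-1}|_1\le C(T)/\tau$.*

*Proof.* Write convolution as a product, and write $1$ for $\delta_1$. By (3),
$$c:=|\rho|_1\ge1-e^{-\tau},\qquad \rho\le\int_0^\tau\mu_s\,ds\le(e^\tau-1)\mu_\tau .$$
So $\rho_1:=\rho/c$ and $\delta_1$ are both dominated by $e^\tau\mu_\tau$. With $\chi=(1+\rho_1)/2$, we can therefore write
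$$\mu_\tau=e^{-\tau}\chi+(1-e^{-\tau})\tilde\chi,\qquad\tilde\chi\ge0.$$
Mass conservation gives $|\mu_\tau|_1=1$, and hence $|\tilde\chi|_1=1$.

By unimodality of the binomial coefficients,
$$|(1-\rho_1)\chi^k|_1\le2^{-k}\sum_{j=0}^{k+1}\Big|\binom kj-\binom k{j-1}\Big|=2^{1-k}\binom k{\lfloor k/2\rfloor}\le\frac2{\sqrt{k+1}} .$$
Let $Z$ be a binomial random variable with parameters $n$ and $e^{-\tau}$. Then $\mathbb E(Z+1)^{-1}\le e^\tau/(n+1)$. Expanding $\mu_\tau^n$ and using Cauchy–Schwarz, we get
$$|(1-\rho_1)\mu_\tau^n|_1\le2\,\mathbb E(Z+1)^{-1/2}\le2\sqrt{e^\tau/(n+1)} .$$
For $n=\lceil16e^T\rceil$, this is at most $1/2$.

Set
$$\xi=(1-\kappa)\sum_{k=0}^{n-1}\mu_\tau^k+c^{-1}\mu_\tau^n .$$
By (17), $\rho(1-\kappa)=1-\mu_\tau$. Hence $\rho\xi=1-(1-\rho_1)\mu_\tau^n$. By the Neumann series, this element has an inverse of norm at most $2$. So $\rho$ is invertible, and
$$|\rho^{-1}|_1\le2|\xi|_1\le4n+\frac2{1-e^{-\tau}}\le\frac{C(T)}\tau .$$
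∎

### 5.2 Proof of part (a)

Put $\varepsilon=\|\mu_\tau-\mu'_\tau\|_W$.

**Step 1: a high weight.** Suppose first that $\tau K(P)\le\eta_0$ and $\tau K'(P)\le\eta_0$, where $\eta_0$ is chosen below. Let $v_s=\mu_s-e^{-s}\delta_1\ge0$. By (10) and (12),
$$|v_s|_P=F_s(P)-e^{-s}\le se^sK(P). \tag{18}$$
For the norm $\|\cdot\|_P$, the operators $X$ and $\kappa'*X$ have norms at most $a$ and $aK'(P)$. Comparing exponential series gives
$$\|(S'_s-e^{-sX})\nu\|_P\le e^{as}\big(e^{asK'(P)}-1\big)\|\nu\|_P .$$
By (4) and (8),
$$\mu_\tau-\mu'_\tau-g_\tau(x^\gamma)\Delta=\int_0^\tau\Big[e^{-s}\big(S'_{\tau-s}-e^{-(\tau-s)X}\big)\Delta+S'_{\tau-s}(\Delta*Xv_s)\Big]ds .$$
By the last two bounds, together with (5), (6) and $K'(P)\le1$, the right side has $\|\cdot\|_P$-norm at most $C_1\tau\eta_0\|\Delta\|_P$. Here $C_1=C_1(\gamma,T)$.

On $[0,1]$ we have $g_\tau\ge\tau e^{-\tau}$ and $|\partial_wg_\tau|\le\tau g_\tau$. Applying (5) with $f=1/g_\tau(x^\gamma)$ gives
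$$\|\Delta\|_P\le\frac{C_2}\tau\|g_\tau(x^\gamma)\Delta\|_P,\qquad C_2=(1+\gamma T)e^T .$$
Choose $\eta_0=1/(2C_1C_2)$, which does not depend on $P$. Absorbing the error term yields
$$\|\Delta\|_P\le2C_2\,\varepsilon/\tau. \tag{19}$$

**Step 2: removing the assumption on $\kappa'$.** Put $\eta=e^{-2T}\eta_0/2$, and assume only that $\tau K(P)\le\eta$. By (11), (18) and $|F_\tau(P)-F'_\tau(P)|\le P\varepsilon$,
$$\tau K'(P)\le e^\tau F'_\tau(P)-1\le e^{2T}\eta+e^TP\varepsilon .$$
If $\varepsilon\le\varepsilon_*:=e^{-T}\eta_0/(2P)$, then Step 1 applies. If $\varepsilon>\varepsilon_*$, then (a) is immediate, because $\|\Delta\|_W\le2\le(2T/\varepsilon_*)\,\varepsilon/\tau$.

**Step 3: lowering the weight.** By (4),
$$\Delta*\rho=\mu_\tau-\mu'_\tau-\int_0^\tau(S'_{\tau-s}-I)(\Delta*X\mu_s)\,ds .$$
For $p\ge1$ we have $|X\mu_s|_{p+\gamma}\le|\mu_s|_1=1$. So (5) and (6) give
$$\|\Delta*\rho\|_p\le\varepsilon+C\tau^2\|\Delta\|_{p+\gamma}.$$
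Convolving with $\rho^{-1}$ and using Lemma 7, we obtain
$$\|\Delta\|_p\le C\varepsilon/\tau+C\tau\|\Delta\|_{p+\gamma},\qquad C=C(\gamma,T).$$
Apply this $\lceil(P-1)/\gamma\rceil$ times, starting from $p=1$. Then use monotonicity of the norms in $p$, and (19). This proves (a). ∎

### 5.3 Proof of part (b)

Now put $\varepsilon=\|\mu_\tau-\mu'_\tau\|_{BL}$ and $d=\|\Delta\|_W$. By (a) and (2), $d\le C\varepsilon/\tau$. It remains to bound $K(0)-K'(0)$, and we may assume $d>0$.

Let $J=\rho((0,1])=\int_0^\tau F_s(\gamma)\,ds\ge1-e^{-\tau}$. Taking total masses in (17) for both kernels gives
$$(\mu_\tau-\mu'_\tau)((0,1])=\big(K(0)-K'(0)\big)J+\big(K'(0)-1\big)(J-J'). \tag{20}$$

Let $\nu=\mu_s-\mu'_s$ with $s\le\tau$. Then
$$F_s(\gamma)-F'_s(\gamma)=\gamma\int_0^\infty x^{\gamma-1}\bar\nu(x)\,dx.$$
If $\gamma\ge1$, its absolute value is at most $\gamma\|\nu\|_W$. If $\gamma<1$, splitting the integral at $x=d$ bounds it by $d^\gamma\|\nu\|_{TV}+d^{\gamma-1}\|\nu\|_W$. In both cases, (7) gives the bound $C\tau d^{\gamma_*}$.

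Hence $|J-J'|\le C\tau^2d^{\gamma_*}$, and (20) yields
$$|K(0)-K'(0)|\le C\big(\varepsilon/\tau+\tau d^{\gamma_*}\big)\le C\omega_\tau(\varepsilon).$$
Part (b) now follows from (2). ∎

### 5.4 Proof of part (c)

We may assume $\bar L\ge1$. Since $A(\delta_x*\nu)=x^\gamma\,\delta_x*A\nu$, we have $S_\tau\delta_x=\delta_x*\mu_{\tau x^\gamma}$. For a BL test function $\varphi$, it follows that
$$\int\varphi\,d\mu^q_\tau=\int\psi\,d\mu_0^q,\qquad\psi(x)=\int\varphi(xy)\,d\mu_{\tau x^\gamma}(y).$$
The map $s\mapsto\mu_s$ is bounded and Lipschitz in TV on $[0,T\bar L^\gamma]$. So $|\psi(1)|\le C$ and, on $(0,\bar L]$,
$$|\psi(x)-\psi(1)|\le C\big(|x-1|+|x^\gamma-1|\big)\le C\min(|x-1|,1).$$
Both $1$ and $\min(|x-1|,1)$ are BL test functions, and the second vanishes at $1$. Since $\mu_0^q\ge0$,
$$\Big|\int\psi\,d\mu_0^q-\psi(1)\Big|\le|\psi(1)|\,q+C\int\min(|x-1|,1)\,d\mu_0^q\le Cq .$$
Thus $\|Y-\mu_\tau\|_{BL}\le\varepsilon+Cq$.

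By the choice of $\hat\kappa$, its solution $\hat\mu$ starting from $\delta_1$ satisfies $\|\hat\mu_\tau-\mu_\tau\|_{BL}\le C(\varepsilon+q)$. Now apply (b). If $K(0)$ is constant on $\mathcal C$, then $\|\hat\kappa-\kappa\|_{BL}=\|\hat\kappa-\kappa\|_W$ by (2), and we apply (a) instead. ∎

## 6. Proof of Theorem 4

**Upper bounds.** The first follows from Theorem 3(c) with $q=0$, together with the trivial bound $\mathcal R\le N$. For the second, take $P=1$ and
$$\tau=\min(\eta,T)\,\varepsilon^{(1-\gamma_*)/(2-\gamma_*)}.$$
The same choice with $\varepsilon+q$ in place of $\varepsilon$ gives the rate $(\varepsilon+q)^{1/(2-\gamma_*)}$ quoted in the introduction.

**Lower bounds.** Suppose two kernels in the class satisfy $\|\mu_\tau-\mu'_\tau\|_{BL}\le\varepsilon$. Both are compatible with the observation $Y=\mu_\tau$, so $\mathcal R\ge\frac12\|\Delta\|_{BL}$. We construct such pairs in $\mathcal K_{N,b}$ when $\varepsilon\le c_*\tau$, for a small constant $c_*$. All constants below depend only on $\gamma,T,N,b$.

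Put $y_0=(N-1/b)/2$. For $0\le y\le2y_0$ and small $h>0$, the measure
$$\kappa_{y,h}=y\,\delta_h+\frac{1-yh}b\,\delta_b$$
belongs to $\mathcal K_{N,b}$ and has total mass at least $1/b$.

*The term $\varepsilon/\tau$.* Fix distinct $\kappa,\tilde\kappa\in\mathcal K_{N,b}$, and put $\kappa'=(1-h)\kappa+h\tilde\kappa$. Then $\|\Delta\|_{BL}\ge ch$, while (7) gives $\|\mu_\tau-\mu'_\tau\|_{BL}\le C\tau h$. Taking $h=\varepsilon/(C\tau)$ gives $\mathcal R\ge c\varepsilon/\tau$. For $\gamma\ge1$, this already gives $\mathcal R\ge c\,\omega_\tau(\varepsilon)$.

*The term $\tau(\varepsilon/\tau)^\gamma$, for $\gamma<1$.* The idea is to change the size of the very small fragments, and to adjust their number so that the total particle count at time $\tau$ is unchanged. Let
$$\kappa'=\kappa_{y_0,h},\qquad\kappa=\kappa_{y,\,4^{-1/\gamma}h},\qquad0\le y\le2y_0 .$$
Uniformly in $y$, as $h\to0$,
$$K(0)-K'(0)=y-y_0+O(h),$$
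$$K'(\gamma)-K(\gamma)=(y_0-y/4)h^\gamma+O(h)\asymp h^\gamma,$$
$$\sup_{p\ge2\gamma}|K(p)-K'(p)|=O(h^{2\gamma}+h).$$
By (10),
$$J=\tau+(K(\gamma)-1)Q,\qquad Q=\int_0^\tau(\tau-s)F_s(2\gamma)\,ds .$$
Since $e^{-s}\le F_s\le e^{Ns}$, we have $J\asymp\tau$ and $Q\asymp\tau^2$. By (10) and (12), $|Q-Q'|\le C\tau^2(h^{2\gamma}+h)$. As $\gamma<1$, it follows that
$$J'-J\asymp\tau^2h^\gamma$$
for small $h$, uniformly in $y$ and in $\tau\le T$.

The right side of (20) is therefore $(y-y_0+O(h^\gamma))J$. It is continuous in $y$. For small $h$, it is negative at $y=0$ and positive at $y=2y_0$. Choose $y$ at which it vanishes. Then
$$\|\Delta\|_{BL}\ge K(0)-K'(0)=(K'(0)-1)\frac{J'-J}{J}\ge c\tau h^\gamma .$$
For this $y$, the two snapshots have the same total mass. So (2) and (7) give
$$\|\mu_\tau-\mu'_\tau\|_{BL}=\|\mu_\tau-\mu'_\tau\|_W\le C\tau|\Delta|_1\le C\tau h .$$
Taking $h=\varepsilon/(C\tau)$ gives $\mathcal R\ge c\tau(\varepsilon/\tau)^\gamma$.

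*Conclusion.* We have shown that $\mathcal R(\mathcal K_{N,b},\tau,\varepsilon)\ge c\,\omega_\tau(\varepsilon)$ for $\varepsilon\le c_*\tau$. For larger $\varepsilon$, monotonicity in $\varepsilon$ gives $\mathcal R\ge c$. This proves the first lower bound.

Finally, $\omega_\tau(\varepsilon)$ is at least any weighted geometric mean of its two terms. So, for every $\tau$,
$$\omega_\tau(\varepsilon)\ge\Big(\frac\varepsilon\tau\Big)^{\frac{1-\gamma_*}{2-\gamma_*}}\big(\tau^{1-\gamma_*}\varepsilon^{\gamma_*}\big)^{\frac1{2-\gamma_*}}=\varepsilon^{1/(2-\gamma_*)} .$$
Since $\mathcal K_{N,b}\subset\mathcal K_N$, the second lower bound follows. ∎

## References

[BG03] B. Buchmann and R. Grübel, *Decompounding: an estimation problem for Poisson random sums*, Ann. Statist. 31 (2003), 1054–1074.

[BY01] J. Bertoin and M. Yor, *On subordinators, self-similar Markov processes and some factorizations of the exponential variable*, Electron. Commun. Probab. 6 (2001), 95–106.

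[D23] M. Doumic, *Moments approaches for asymptotic inverse problems of depolymerisation and fragmentation systems*, Journées Équations aux dérivées partielles (2023), Exposé IV; arXiv:2407.04312.

[DET18] M. Doumic, M. Escobedo and M. Tournus, *Estimating the division rate and kernel in the fragmentation equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 1847–1884.

[DET24] M. Doumic, M. Escobedo and M. Tournus, *An inverse problem: recovering the fragmentation kernel from the short-time behaviour of the fragmentation equation*, Ann. H. Lebesgue 7 (2024), 621–671; arXiv:2112.10423.

[Du13] C. Duval, *Density estimation for compound Poisson processes from discrete data*, Stochastic Process. Appl. 123 (2013), 3963–3986.

[OS70] D. Ornstein and L. Sucheston, *An operator theorem on $L_1$ convergence to zero with applications to Markov kernels*, Ann. Math. Statist. 41 (1970), 1631–1639.
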